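\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\h}{\widetilde{h}}
\newcommand{\vol}{\mathrm{Vol}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{A short proof of the concentration of information content for convex measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fradelizi, Li and Madiman proved that $p\mapsto(p+s)\cdots(p+ns)\int f^p$ is log-concave when $f$ is an $s$-concave function on $\R^n$, and deduced sharp concentration bounds for the information content of convex measures. We give a short proof, for every real $s$ and in the full range of $p$. It uses Pr\'ekopa's theorem, Euler's gamma and beta integrals, and the rearrangement inequality for two pairs of numbers.
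\end{abstract}

\section{Introduction}

Consider a random vector $X$ in $\R^n$ with density $f$. Its {\it information content} is $\h(X)=-\log f(X)$, and its {\it entropy} is $h(X)=\E\h(X)$. For Gaussian vectors, the concentration of $\h(X)$ around $h(X)$ is an explicit computation \cite{CP89}. Bobkov and Madiman \cite{BM11a} discovered that it persists for all log-concave densities, and Fradelizi, Madiman and Wang \cite{FMW16} found the sharp bounds in that class.

Fradelizi, Li and Madiman \cite{FLM20} then treated convex measures, whose tails may be heavy. Their main theorem states that if $f$ is $s$-concave with $s>-1/n$, and $\alpha<1+\min\{0,ns\}$, then
\begin{equation}\label{eq:intro}
\E e^{\alpha(\h(X)-h(X))}\le\prod_{i=1}^n\frac{e^{-\alpha/(1+is)}}{1-\alpha/(1+is)}.
\end{equation}
This is the tangent line inequality at $p=1$ for a more general result of theirs: for every $s\in\R$, the function
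\begin{equation}\label{eq:Phi}
\Phi_f(p)=(p+s)\cdots(p+ns)\int_{\R^n}f(x)^p\,dx
\end{equation}
is log-concave for $p>\max\{0,-ns\}$.

The argument in \cite{FLM20} quotes the cases $s\ge0$ from earlier work. For $s<0$, it passes to level sets, applies the Brunn--Minkowski inequality, makes a projective change of variable, and then invokes Borell's moment inequality for $1/n$-concave functions on a half-line \cite{Bor73}. That inequality is proved by fitting a two-parameter family of extremal functions to two moments and counting sign changes; see \cite{GNT14,FGP14}.

The purpose of this note is to give a direct proof. We observe that for $s\ne0$ the polynomial in \eqref{eq:Phi} is a quotient of two gamma functions. An exponential weight in one extra variable absorbs the numerator, and leaves
\begin{equation}\label{eq:key}
\Phi_f(p)=|s|^n\int_0^\infty\frac{t^{q-1}}{\Gamma(q)}\,\varphi(t)\,dt,
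\qquad q=\frac{p-\max\{0,-ns\}}{|s|},
\end{equation}
where $\varphi$ is a marginal of an explicit log-concave function. The kernel in \eqref{eq:key} does not involve $n$ or $s$, and it forms a convolution semigroup in $q$. The log-concavity of \eqref{eq:key} therefore follows by interchanging two variables of integration. No extremal function has to be fitted, no sign changes are counted, and no approximation is needed. The one substantial result we quote is Pr\'ekopa's theorem, which takes the place of the Brunn--Minkowski inequality.

The ingredients are not ours. Combining Pr\'ekopa's theorem with a perspective function is the idea of \cite{FMW16}, and our case $s=0$ is their proof. The semigroup argument goes back to Karlin, Proschan and Barlow \cite{KPB61}. Trading a power for an exponential weight by a gamma integral is a standard device in convexity. What we add is the representation \eqref{eq:key}, through which these tools give the whole theorem.

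Section~\ref{sec:gen} contains the semigroup argument, and Section~\ref{sec:moments} the log-concavity of $\Phi_f$. We derive \eqref{eq:intro} and the sharp variance bound in Section~\ref{sec:opt}, and explicit tail estimates in Section~\ref{sec:usable}.

\section{A general principle for normalized moments}\label{sec:gen}

We allow integrals to be infinite, with the convention $0\cdot\infty=0$. A function $\varphi$ from a convex set to $[0,\infty]$ is {\it log-concave} if
$$
\varphi((1-\lambda)x+\lambda y)\ge\varphi(x)^{1-\lambda}\varphi(y)^\lambda
$$
for all $x,y$ and $0<\lambda<1$. For $q,t>0$, put $\gamma_q(t)=t^{q-1}/\Gamma(q)$. Euler's beta integral says that
\begin{equation}\label{eq:semigroup}
\int_0^t\gamma_q(x)\gamma_a(t-x)\,dx=\gamma_{q+a}(t),\qquad q,a>0.
\end{equation}
The next lemma is the order two case of the moment inequalities of \cite{KPB61}. The proof is the total positivity argument, with the $2\times2$ determinants written out.

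\begin{lem}\label{lem:M}
Let $\varphi:(0,\infty)\to[0,\infty]$ be log-concave, and set $M(q)=\int_0^\infty\gamma_q(t)\varphi(t)\,dt$. Then, for all $q,a>0$,
$$
M(q)M(q+2a)\le M(q+a)^2.
$$
\end{lem}

\begin{proof}
Let $\varphi_a(x)=\int_0^\infty\varphi(x+v)\gamma_a(v)\,dv$. By \eqref{eq:semigroup}, we have $\int_0^\infty\gamma_b\varphi_a=M(b+a)$ for every $b>0$. Define
$$
A=\varphi_a(x)\varphi(y),\quad B=\varphi(x)\varphi_a(y),\quad
C=\gamma_q(x)\gamma_{q+a}(y),\quad D=\gamma_{q+a}(x)\gamma_q(y).
$$
Suppose that $0<x<y$. For $v>0$, the points $x+v$ and $y$ are convex combinations of $x$ and $y+v$ with interchanged weights, so $\varphi(x+v)\varphi(y)\ge\varphi(x)\varphi(y+v)$. Integrating against $\gamma_a(v)$ gives $A\ge B$. Also $C/D=(y/x)^a\ge1$. Hence
$$
AD+BC\le AC+BD.
$$
Swapping $x$ and $y$ swaps $A$ with $B$ and $C$ with $D$. Thus integration over $\{x<y\}$ yields
$$
M(q+2a)M(q)=\iint_{(0,\infty)^2}AD\le\iint_{(0,\infty)^2}AC=M(q+a)^2.\qedhere
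$$
\end{proof}

\section{Log-concavity of the normalized moments}\label{sec:moments}

\begin{defn}
Let $s\in\R$. A function $f:\R^n\to[0,\infty)$ is {\it $s$-concave} if the set $K=\{f>0\}$ is convex and, on $K$, the function $f^s$ is concave (for $s>0$), $\log f$ is concave (for $s=0$), or $f^s$ is convex (for $s<0$).
\end{defn}

The following is Theorem 3.1 of \cite{FLM20}. It is due to Borell \cite{Bor73} for $s>0$, and appears in \cite{FMW16,BGG18} for $s=0$. For $s<0$, Bobkov and Madiman \cite{BM11b} had obtained the range $p>(n+1)|s|$, and Nguyen \cite{Ngu14} a weaker log-concavity property.

\begin{thm}\label{thm:moments}
Let $s\in\R$ and $p_0=\max\{0,-ns\}$. For every $s$-concave function $f$ on $\R^n$, the function $\Phi_f$ in \eqref{eq:Phi} is log-concave on $(p_0,\infty)$. If it is finite at one point of this interval, then it is finite throughout. For each $s$, there are $s$-concave functions for which $\Phi_f$ is a positive constant.
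\end{thm}

We need two standard facts. The first is Pr\'ekopa's theorem \cite{Pre73}: {\it if $F:\R^m\times(0,\infty)\to[0,\infty)$ is log-concave, then so is $t\mapsto\int_{\R^m}F(z,t)\,dz$.} (Infinite integrals are covered by truncation and monotone convergence.)

The second is that if $g$ is convex (or concave) on a convex set $K$, then its {\it perspective} $(y,t)\mapsto t\,g(y/t)$ is convex (or concave) on the convex cone $\{t>0,\ y\in tK\}$. Indeed, the perspective is homogeneous of degree one, and $(y+y')/(t+t')$ is the average of $y/t$ and $y'/t'$ with weights proportional to $t$ and $t'$.

\begin{proof}[Proof of Theorem \ref{thm:moments}]
We may assume that $K=\{f>0\}$ has positive volume, since otherwise $\Phi_f=0$.

\textbf{The case $s=0$.} For a convex function $g$ on $K$, the substitution $y=tx$ gives
$$
\Lambda_g(t):=t^n\int_Ke^{-tg(x)}\,dx=\int_{tK}e^{-t\,g(y/t)}\,dy.
$$
By the two facts above, $\Lambda_g$ is log-concave on $(0,\infty)$. For $g=-\log f$, we have $\Phi_f=\Lambda_g$.

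\textbf{The case $s<0$.} Now $g=f^s$ is convex and positive on $K$. Take $\varphi=\Lambda_g$, which we have just seen to be log-concave. For $q>0$ and $p=|s|(q+n)$, integrating first in $t$ gives
$$
\int_0^\infty\gamma_q(t)\varphi(t)\,dt
=\frac{\Gamma(q+n)}{\Gamma(q)}\int_Kg(x)^{-(q+n)}\,dx
=|s|^{-n}\,\Phi_f(p).
$$

\textbf{The case $s>0$.} Now $g=f^s$ is concave and positive on $K$, so the set
$$
\mathcal C=\{(y,r,t):\ r>0,\ y\in rK,\ 0<t<r\,g(y/r)\}
$$
is convex. By Pr\'ekopa's theorem,
$$
\varphi(t)=\int_0^\infty\!\!\int_{\R^n}e^{-r}\,\mathbf 1_{\mathcal C}(y,r,t)\,dy\,dr
$$
is log-concave. For $q>0$ and $p=sq$, integrating first in $t$ and then substituting $y=rx$ gives
\begin{align*}
\int_0^\infty\gamma_q(t)\varphi(t)\,dt
&=\int_K\int_0^\infty\frac{(r\,g(x))^q}{\Gamma(q+1)}\,r^ne^{-r}\,dr\,dx\\
&=\frac{\Gamma(q+n+1)}{\Gamma(q+1)}\int_Kg(x)^q\,dx
=s^{-n}\,\Phi_f(p).
\end{align*}

\textbf{Conclusion.} We have proved \eqref{eq:key} for $s\ne0$. Together with Lemma~\ref{lem:M} and the case $s=0$, this shows that for every $s$,
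\begin{equation}\label{eq:mid}
\Phi_f(p)\Phi_f(p')\le\Phi_f\Big(\frac{p+p'}2\Big)^2,\qquad p,p'>p_0.
\end{equation}
If $\Phi_f\equiv\infty$, there is nothing more to prove. Suppose that $\Phi_f(p_1)<\infty$ for some $p_1>p_0$. As $\Phi_f>0$, inequality \eqref{eq:mid} shows that $\Phi_f$ is finite on $(p_0,2p_1-p_0)$, and by repetition on $(p_0,\infty)$. It is then smooth by dominated convergence, so \eqref{eq:mid} is equivalent to its log-concavity.

\textbf{Sharpness.} Let $f_s(x)=(1-s\sum_ix_i)_+^{1/s}$ on $(0,\infty)^n$, read as $e^{-\sum_ix_i}$ when $s=0$, and let $f_s=0$ elsewhere. This function is $s$-concave. For $s\ne0$, we integrate $f_s^p$ one coordinate at a time, using
$$
\int_0^\infty(c-sx)_+^{b/s}\,dx=\frac{c_+^{(b+s)/s}}{b+s}
$$
with $b=p,\,p+s,\dots,p+(n-1)s$, where $c>0$ if $s<0$. This gives $\Phi_{f_s}\equiv1$, which is also clear for $s=0$.
\end{proof}

\begin{remark}\label{rmk:extr}
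As noted in \cite{FLM20}, one may replace $\sum_ix_i$ in $f_s$ by any convex $U:\R^n\to[0,\infty]$ that is positively homogeneous of degree one and has $0<\vol\{U\le1\}<\infty$. Since $\vol\{U\le u\}=u^n\vol\{U\le1\}$, this only multiplies $\Phi_{f_s}$ by a constant.
\end{remark}

\begin{remark}
If $f$ is integrable and $s>-1/n$, then $p_0<1$, and so $\Phi_f$ is finite. For smaller $s$, the value $\infty$ can occur even for integrable $f$: take $n=1$, $s=-2$ and $f(x)=x^{-1/2}$ on $(0,1)$.
\end{remark}

\begin{remark}
For $s>0$, it was suggested in \cite{FLM20} that the log-concavity might extend to all $p>-s$, with the integral taken over $K$. This is not so. Let $n=3$, $s=1$ and $f(x)=\min\{1-|x|,2/3\}$ on the unit ball. Polar coordinates give
$$
\Phi_f(p)=\frac{4\pi}{81}\Big(\frac23\Big)^pP(p+1),\qquad P(u)=u^3+9u^2+44u+108.
$$
Since $P(0)P''(0)=1944>1936=P'(0)^2$, the function $\log\Phi_f$ is strictly convex just to the right of $-1$.
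\end{remark}

\section{Sharp concentration of the information content}\label{sec:opt}

The passage from Theorem~\ref{thm:moments} to concentration follows \cite{FMW16,FLM20}. Put $\rho(u)=-u-\log(1-u)$ for $u<1$, and
$$
\psi(\alpha)=\sum_{i=1}^n\rho\Big(\frac{\alpha}{1+is}\Big),\qquad\alpha<\alpha_0:=1+\min\{0,ns\}.
$$
The right side of \eqref{eq:intro} is $e^{\psi(\alpha)}$.

\begin{thm}\label{thm:main}
Let $s>-1/n$, and let $X$ have an $s$-concave density $f$ on $\R^n$. Then
$$
\E e^{\alpha(\h(X)-h(X))}\le e^{\psi(\alpha)}\quad\text{for all }\alpha<\alpha_0,
\qquad
\Var(\h(X))\le\sum_{i=1}^n\frac1{(1+is)^2}.
$$
Both bounds are equalities when $f$ is proportional to $f_s$, or to one of the functions in Remark~\ref{rmk:extr}.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:moments}, the function $L(\alpha)=\log\E e^{\alpha\h(X)}=\log\int f^{1-\alpha}$ is finite for $\alpha<\alpha_0=1-p_0$. As $\alpha_0>0$, differentiation under the integral gives $L'(0)=h(X)$ and $L''(0)=\Var(\h(X))$. The function
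$$
\Delta(\alpha)=L(\alpha)-\alpha h(X)-\psi(\alpha)
$$
differs from $\log\Phi_f(1-\alpha)$ by an affine function, so it is concave. Since $\Delta(0)=\Delta'(0)=0$, we get $\Delta\le0$ and $\Delta''(0)\le0$. These are the two inequalities. In the stated examples $\log\Phi_f$ is affine, and hence $\Delta\equiv0$.
\end{proof}

Markov's inequality now gives the deviation bounds of \cite{FLM20}.

\begin{cor}\label{cor:tails}
In the setting of Theorem~\ref{thm:main}, for every $t>0$,
\begin{align*}
\P\big(\h(X)-h(X)>t\big)&\le\inf_{0<\alpha<\alpha_0}e^{\psi(\alpha)-\alpha t},\\
\P\big(\h(X)-h(X)<-t\big)&\le\inf_{\alpha<0}e^{\psi(\alpha)+\alpha t}.
\end{align*}
\end{cor}

\section{Explicit tail bounds}\label{sec:usable}

For $s\le0$, the explicit estimates of \cite{FLM20} can be obtained without locating the optimal $\alpha$. It is enough to compare each term of $\psi$ with the last one.

\begin{cor}
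Let $-1/n<s\le0$ and $\delta=1+ns$. If $X$ has an $s$-concave density on $\R^n$, then for every $t>0$,
\begin{align*}
\P\big(\h(X)-h(X)>nt\big)&\le\exp\Big(-\frac{n\delta}{4}\min\{t,\delta t^2\}\Big),\\
\P\big(\h(X)-h(X)<-nt\big)&\le\exp\Big(-\frac{n\delta^2}{2}\,t^2\Big).
\end{align*}
\end{cor}

\begin{proof}
The function $\rho$ decreases on $(-\infty,0]$ and increases on $[0,1)$, and $\delta\le1+is$ for all $i\le n$. Therefore $\psi(\alpha)\le n\rho(\alpha/\delta)$ for $\alpha<\alpha_0=\delta$. We write $u=\delta t$ and apply Corollary~\ref{cor:tails}.

\textbf{Upper tail.} The choice $\alpha=\delta u/(1+u)$ gives
$$
\alpha t-\rho(\alpha/\delta)=u-\log(1+u)=\int_0^u\frac{v\,dv}{1+v}\ge\frac{u^2}{2(1+u)}\ge\frac14\min\{u,u^2\}.
$$

\textbf{Lower tail.} Since $\rho(-u)\le u^2/2$, the choice $\alpha=-\delta u$ gives
$$
-\alpha t-\rho(\alpha/\delta)=u^2-\rho(-u)\ge\frac{u^2}2.\qedhere
$$
\end{proof}

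As $\delta\le1$, these bounds imply the ones in \cite{FLM20}, which have $\delta^2/15$ and $\delta^3/2$ in place of $\delta/4$ and $\delta^2/2$.

\end{document}
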